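\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\G}{\Gamma}
\newcommand{\Kbar}{\bar K}
\newcommand{\Hbar}{\bar H}
\newcommand{\hhat}{\hat h}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Reg}{Reg}
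\DeclareMathOperator{\size}{size}

\begin{document}

\title[Common Divisors in Characteristic $p$]
{A Power Saving for Common Divisors of Elliptic Divisibility Sequences
in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with nonconstant $j$-invariant over the
function field $K$ of a curve in characteristic $p$. We prove that the
denominators of any two independent points $P,Q\in E(K)$ have a
greatest common divisor satisfying
\[
  \deg\GCD(P,Q)\le c\,\Reg(P,Q)^{3/7},
\]
where $\Reg$ is the height regulator and $c$ depends only on $E/K$.
The trivial exponent is $1/2$. In particular
$\deg\GCD(nP,nQ)=O(n^{12/7})$ for all $n\ge1$, which rules out for
these curves the quadratic growth that Silverman raised as a
possibility. In contrast with the multiplicative group, Frobenius
produces no exceptions.
\end{abstract}

\maketitle

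\section*{Introduction}

Let $E$ be an elliptic curve over the function field $K=k(C)$ of a
smooth projective curve. A nonzero point $P\in E(K)$ has a
\emph{denominator} $D_P$, the divisor on $C$ obtained by intersecting
$P$ with the zero section of the N\'eron model. The divisors $D_{nP}$
form the \emph{elliptic divisibility sequence} of $P$, and their
degrees grow like $n^2$ if $P$ has infinite order. We write
$\GCD(P,Q)$ for the largest divisor dominated by both $D_P$ and $D_Q$.

Silverman~\cite{Sil} asked how large $\GCD(nP,nQ)$ can be when $P$ and
$Q$ are independent. His models were the theorems of Bugeaud, Corvaja
and Zannier~\cite{BCZ} and of Ailon and Rudnick~\cite{AR} on
$\gcd(a^n-1,b^n-1)$. In characteristic zero, the upper bounds that he
conjectured have since been proven. Over function fields,
$\deg\GCD(nP,nQ)$ is bounded. This is shown in~\cite{Sil} when $j(E)$
is constant, and in general by Ghioca, Hsia and Tucker~\cite{GHT},
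building on work of Masser and Zannier. Inequalities for points of
general abelian varieties have been given by Yamanoi~\cite{Yam},
Gao~\cite{Gao}, and Dolce and Zucconi~\cite{DZ}. Over $\QQ$, the
estimate $\log\gcd(D_{nP},D_{nQ})=o(n^2)$ is a recent theorem of
Levin~\cite{Lev}. (That paper also reports announced proofs of Vojta's
conjecture. We make no use of them.)

Characteristic $p$ is different. Over a finite field every point is
torsion, and large common divisors do occur. For constant $j(E)$ and
$p\ge5$, Silverman~\cite[Theorem~10]{Sil} found infinitely many $n$
prime to $p$ with $\deg\GCD(nP,nQ)\gg n$. He conjectured the same for
all $E$, noted that the only evident upper bound has order $n^2$, and
left open whether that order is
attained~\cite[Conjecture~9 and Remark~6]{Sil}. For the multiplicative
group the trivial order is attained, since $a^n-1$ and $b^n-1$ vanish
at nearly every point of $\FF_{p^N}$ when $n=p^N-1$. Accordingly, the
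inequality of Corvaja and Zannier~\cite{CZ1}, which saves a power in
characteristic zero, does so in characteristic $p$ only for degrees
that are not too large in terms of $p$~\cite{CZ2}.

Our main result says that if $j(E)$ is nonconstant, then there is a
power saving with no restriction at all. Let $\hhat$ be the canonical
height, let $\langle\,\cdot\,,\cdot\,\rangle$ be the bilinear form
with $\langle P,P\rangle=\hhat(P)$, and let
\[
  \Reg(P,Q)=\hhat(P)\hhat(Q)-\langle P,Q\rangle^2.
\]

\begin{theorem}
\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, let
$K=k(C)$, and let $E/K$ be an elliptic curve with $j(E)\notin k$.
There is a constant $c=c(E/K)$ such that
\[
  \deg\GCD(P,Q)\le c\,\Reg(P,Q)^{3/7}
\]
for all $\ZZ$-linearly independent points $P,Q\in E(K)$.
\end{theorem}

The exponent $1/2$ is trivial, since $\GCD(P,Q)$ divides the
denominator of the shortest vector in $\ZZ P+\ZZ Q$. We know of no
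published bound with a smaller exponent.

\begin{corollary}
\label{cor:main}
With $E/K$ as above, fix independent points $P,Q\in E(K)$. There are
constants $c',c''>0$ with the following properties.
\begin{enumerate}
\item[\upshape(a)]
For all $n_1,n_2\ge1$, whether or not they are divisible by $p$,
\[
  \deg\GCD(n_1P,n_2Q)\le c'(n_1n_2)^{6/7}.
\]
\item[\upshape(b)]
If $C$, $E$, $P$ and $Q$ are defined over a finite field, then at each
place of good reduction of degree $N$, the reductions of $P$ and $Q$
generate a group of order at least $c''N^{7/6}$.
\end{enumerate}
\end{corollary}

Part (b) is an analogue, for a varying elliptic curve, of Voloch's
bound for the orders of points on curves in tori~\cite{Vol3}. We do
not claim that our exponents are optimal. In particular, since
$12/7>1$, part (a) does not decide Silverman's conjectured linear
lower bound.

The proof is a form of Stepanov's method. Let $q$ be a power of $p$.
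At a common zero of $D_P$ and $D_Q$, one of the $q$-division points of
$(P,Q)\in E^2$ reduces to the origin. The scheme of division points
has degree $q^4$, but we observe that its underlying reduced scheme
has degree at most $q^3$, because $K$ has only one purely inseparable
extension of degree $q$. The division points therefore lie on a curve
of unexpectedly small degree, which we construct in
Section~\ref{sec:aux}. If this curve avoids the origin, then its
equation, evaluated there, bounds the number of common zeros. The main
difficulty is that it may pass through the origin. In
Section~\ref{sec:zero} we show that it then descends many times by
Frobenius, and in Section~\ref{sec:proof} we deduce that it is more
singular at the division points than at the origin, which serves
equally well.

The dichotomy between a height bound and a Frobenius descent comes
from work of Voloch~\cite{Vol2} and of Abramovich and Voloch~\cite{AV}
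on the Mordell--Lang conjecture. Our treatment of multiplicities uses
the differential underlying Voloch's $p$-descent map~\cite{Vol1}; see
also Ulmer and Voloch~\cite{UV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

We first make a reduction. Write $j(E)=j_0^{p^a}$ with
$j_0\notin K^p$, and let $E_0/K$ have $j$-invariant $j_0$. Over a
finite separable extension $K'$ of $K$, the curve $E_0$ is semistable
and there is an isogeny $\phi:E\cong E_0^{(p^a)}\to E_0$. We still
have $j_0\notin K'^p$. The N\'eron mapping property shows that the
pullback of $D_P$ is dominated by $D_{\phi(P)}$, and all heights are
multiplied by the same constant. So we may assume from now on that
\[
  \text{$E$ is semistable and $j(E)\notin K^p$.}
\]
Since $j(E)\notin k$, the curve $E$ is ordinary,
$\End_{\Kbar}(E)=\ZZ$, the group $E(K)$ is finitely generated, and
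$\hhat$ is positive definite on $E(K)\otimes\RR$. We use the following
notation.
\begin{itemize}
\item $A=E\times E$ and $A'=E^{(p)}\times E^{(p)}$. Origins are denoted $O$.
\item $F$ and $V$ are Frobenius and Verschiebung, for $E$ or for $A$.
  Thus $V\circ F=[p]$, and $V$ is \'etale.
\item $v$ is a point of $C$, or its normalized valuation, with
  uniformizer $t=t_v$, completion $K_v$, and $|\cdot|_v=\exp(-v(\cdot))$.
\item $\hhat$ is the canonical height on $E(\Kbar)$ for the divisor
  $(O)$, so that $\deg D_P=\hhat(P)+O(1)$ for nonzero $P\in E(K)$.
\item $L^\perf$ is the perfect closure of a field $L$.
\end{itemize}
The constants $c_1,c_2,\dots$ and all implied constants depend only on
$E/K$.

An elliptic curve with an \'etale subgroup of order $p$ is the
Frobenius twist of the quotient by that subgroup. Since $j(E)$ is not
a $p$th power in $K^\sep$, it follows that
\begin{equation}
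  \label{eq:notors}
  E(K^\sep)[p]=0.
\end{equation}
This has two consequences. A point $W\in E(K^\sep)$ with $pW\in E(K)$
lies in $E(K)$. And a $K$-subgroup scheme of $E[p]$ having a nonzero
geometric point is all of $E[p]$.

Our first lemma collects what we need about division points.

\begin{lemma}
\label{lem:division}
Let $x\in A(K)$, let $q=p^r$, and let $Y$ be the set of closed points
of the $K$-scheme $[q]^{-1}(x)$. There is an integer $b_0=b_0(E/K)\ge2$
such that the following hold.
\begin{enumerate}
\item[\upshape(a)] $\sum_{y\in Y}[K(y):K]\le q^3$.
\item[\upshape(b)] At most $p^{2b_0}$ points of $Y$ lie in $A(K^\perf)$.
\item[\upshape(c)] If $y\in Y$ lies in $p^bA(K(y)^\perf)$ for some
  $b>b_0$, then $y\in A(K^\perf)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Factor $[q]=V^r\circ F^r$. The points $z=F^r(y)$ are the closed
points of a fiber of $V^r$, so their degrees add up to $q^2$. The
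field $K(y)$ is contained in $K(z)^{1/q}$, which has degree $q$ over
$K(z)$ because $K(z)$ is a function field in one variable over a
perfect field.

(b) The group $\Aut(\Kbar/K)$ acts on
$E[p^\infty](\Kbar)\cong\QQ_p/\ZZ_p$ through a character $\chi$. A
theorem of Igusa~\cite{Igu} says that the image of $\chi$ is open in
$\ZZ_p^*$ when $j(E)\notin k$. Fix $\sigma$ such that $\chi(\sigma)-1$
has finite $p$-adic valuation $b_0\ge2$. The difference of two points
of $Y\cap A(K^\perf)$ is a $p$-power torsion point fixed by $\sigma$,
so it is killed by $p^{b_0}$.

(c) Let $\Lambda=A(K^\perf)$, and suppose that $y$ has order $p^s>1$
modulo $\Lambda$. Let $\mathcal N$ be the normal subgroup of
$\Aut(\Kbar/K)$ that fixes every point $w$ with $p^sw\in\Lambda$. For
such $w$, the point $\sigma w-w$ is killed by $p^s$, and hence
\[
  \sigma^{p^s}w-w
  =\frac{\chi(\sigma)^{p^s}-1}{\chi(\sigma)-1}\,(\sigma w-w)=O.
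\]
Thus $\sigma^{p^s}\in\mathcal N$, so every $p$-power torsion point
fixed by $\mathcal N$ is killed by $p^{s+b_0}$.

Now write $y=p^by'$ with $y'\in A(K(y)^\perf)$. Then $\mathcal N$
fixes $y'$, and by normality it fixes every conjugate $\tau y'$. The
differences $\tau y'-y'$ are $p$-power torsion points, so they are
killed by $p^{s+b_0}$. Hence $p^{s+b_0}y'\in\Lambda$. As $b>b_0$, this
gives $p^{s-1}y\in\Lambda$, a contradiction.
\end{proof}

The next lemma says that a denominator can have a zero of high order
only if the point is divisible by $p$. Let $e_v$ be the order at $v$
of the Hasse invariant of a minimal Weierstrass equation. It is zero
for almost all $v$.

\begin{lemma}
\label{lem:mult}
There is a constant $c_1$ with the following property. If
$R\in E(K)$ is nonzero and $\ord_vD_R>c_1$ for some $v$, then $R=pW$
for a unique $W\in E(K)$, and
\[
  \ord_vD_W\ge1,\qquad \ord_vD_R=p\ord_vD_W+e_v.
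\]
\end{lemma}
\begin{proof}
The curve $E^{(p)}$ has a Weierstrass equation over $K^p$. Since
$d:K^\sep\to\Omega_{K^\sep/k}$ is $K^p$-linear, pulling back the
invariant differential of this equation gives a homomorphism
\[
  \eta:E^{(p)}(K^\sep)\longrightarrow\Omega_{K^\sep/k}.
\]
Its kernel is $F(E(K^\sep))$, the group of points whose coordinates
are $p$th powers.

Choose representatives $R_0=O,R_1,\dots,R_n$ for $E(K)/pE(K)$, and let
$Z$ be the finite set of nonzero points $z$ with
$V(z)\in\{R_0,\dots,R_n\}$. Then $\eta(z)\ne0$ for all $z\in Z$.
Indeed, if $z=F(W)$ with $W\in E(K^\sep)$, then $pW=R_i$, so
$W\in E(K)$, so $i=0$, and then $W=O$ by~\eqref{eq:notors}.

For each $v$, embed $K^\sep$ in $\Kbar_v$ and let $\eta_v=\eta/dt$,
where $\eta$ is now computed from the Frobenius twist of an equation
for $E$ that is minimal at $v$. For $z\in Z$ we have $v(\eta_v(z))=0$
for almost all $v$. Hence $v(\eta_v(z))\le c_2$ for all $v$ and all
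$z\in Z$.

Let $\mu=\ord_vD_R$, and suppose that $\mu>2e_v$ and $\mu>c_2+e_v+1$.
On formal groups, $V$ is given by an integral power series whose
linear coefficient has valuation $e_v$. By Hensel's lemma, $R=V(z)$
for a point $z$ of the formal group whose parameter has valuation
$\mu-e_v$. Therefore
\[
  v(\eta_v(z))\ge\mu-e_v-1>c_2.
\]
Write $R=R_i+pW$ with $W\in E(K)$. The point $z-F(W)$ lies in
$Z\cup\{O\}$ and has the same image under $\eta_v$ as $z$, so it is
$O$. Thus $R=pW$ and $p\ord_vD_W=\mu-e_v$. Uniqueness follows
from~\eqref{eq:notors}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Auxiliary Curve through the Division Points}
\label{sec:aux}

We recall the N\'eron local heights $\lambda_v$, whose sum is $\hhat$;
see~\cite[Chapter~VI]{ATAEC}. At a place of good reduction,
$\lambda_v\ge0$ is the intersection multiplicity with the zero
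section. At a bad place we have
$E(\Kbar_v)=\Kbar_v^*/\varpi_v^\ZZ$ with $N_v=v(\varpi_v)>0$, and
\[
  \lambda_v(u)=\frac{N_v}2B_2\Bigl(\frac{v(u)}{N_v}\Bigr)+v(\theta(u)).
\]
Here $B_2(X)=X^2-X+\frac16$, and $\theta$ is Tate's theta function,
which satisfies $v(\theta(u))\ge0$ for $0\le v(u)<N_v$. We fix a bad
place $v_0$. One exists because $j(E)$ has a pole.

For $\delta\ge1$ and $R\in E(K)$, let $H(\delta,R)$ be the line bundle
$\Ocal_E\bigl((\delta-1)(O)+(R)\bigr)$ with the metrics
\[
  -\log\|1(w)\|_v=(\delta-1)\lambda_v(w)+\lambda_v(w-R)-
  \begin{cases}(1-\delta^{-1})\hhat(R)&\text{if $v=v_0$,}\\
  0&\text{if $v\ne v_0$.}\end{cases}
\]
If $\delta w_0=R$, then the associated height function is
$w\mapsto\delta\hhat(w-w_0)$.

For a nonzero section $f$ of a metrized line bundle, we let $\|f\|_v$
be its supremum over $\Kbar_v$-points, and we put
\[
  \size(f)=\sum_v\log\|f\|_v.
\]
All of our bundles will be exterior products of bundles $H(\delta,R)$,
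or pullbacks of these by isogenies. At a good place their metrics come
from line bundles on the abelian scheme. At a bad place their sections
are Laurent series $f=\sum a_\mu u^\mu$ in the Tate coordinates, with
$a_\mu\in K_v$, and
\begin{equation}
  \label{eq:tate}
  \|f(u)\|_v=|f(u)|_v\,\varrho(|u|_v),\qquad
  \|f\|_v=\sup_{\mu,u}|a_\mu u^\mu|_v\,\varrho(|u|_v),
\end{equation}
where $\varrho$ is a positive function of the absolute values of the
coordinates.

\begin{lemma}
\label{lem:degree}
Let $\Wcal$ be the vector bundle on $C$ with generic fiber
$H^0(E,H(\delta,R))$ whose lattice at $v$ is given by $\|f\|_v\le1$.
Then $\deg\Wcal\ge-c_3\delta$.
\end{lemma}
\begin{proof}
Fix a $K$-basis $g_1,\dots,g_\delta$ and consider the section
$G=\det(g_i(w_j))$ on $E^\delta$. We compare it with the determinant
formed from a basis $f_1,\dots,f_\delta$ of the lattice at $v$.

At a good place the reductions of the $f_i$ are independent, so
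$\|\det(f_i(w_j))\|_v=1$. At a bad place, the functional equation of a
section relates $a_\mu$ to $a_{\mu+\delta}$. So we may take $f_i$ to
be supported on the exponents $\mu\equiv i\pmod\delta$, and to satisfy
$\|f_i\|_v>\exp(-1)$. Every term of $\prod f_i(u_i)$ then appears in
the determinant without cancellation, and~\eqref{eq:tate} gives
$\|\det(f_i(w_j))\|_v\ge\exp(-\delta)$. It follows that
\begin{equation}
  \label{eq:degW}
  \deg\Wcal\ge-\size(G)-O(\delta).
\end{equation}

The divisor of $G$ is the sum of the diagonals $w_i=w_j$ and the locus
$\sum w_j=R$. By the uniqueness of N\'eron functions, there are
constants $\gamma_v$, almost all zero, with
\[
  -\log\|G(w)\|_v=\sum_{i<j}\lambda_v(w_i-w_j)
  +\lambda_v\Bigl(\sum_jw_j-R\Bigr)+\gamma_v.
\]
We sum over all places at an algebraic point where $G\ne0$. The
identity
\[
  \sum_j\delta\hhat(w_j-w_0)
  =\sum_{i<j}\hhat(w_i-w_j)+\hhat\Bigl(\sum_jw_j-\delta w_0\Bigr)
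\]
shows that $\sum_v\gamma_v=0$.

Finally we use Fourier averaging, as in Hindry and
Silverman~\cite{HS}. The periodic extension $\tilde B_2$ of
$B_2|_{[0,1]}$ has nonnegative Fourier coefficients, so
$\sum_{i<j}\tilde B_2(\alpha_i-\alpha_j)\ge-\delta/12$ for all real
$\alpha_1,\dots,\alpha_\delta$. Also $\tilde B_2\ge-1/12$. Hence
\[
  \log\|G\|_v\le-\gamma_v+\frac{(\delta+1)N_v}{24},
\]
with $N_v=0$ at good places. Thus $\size(G)\le O(\delta)$, and the
lemma follows from~\eqref{eq:degW}.
\end{proof}

Now let $x=(P,Q)\in A(K)$, and let $q$ and $Y$ be as in
Lemma~\ref{lem:division}. Let $\delta_1$ and $\delta_2$ be positive
multiples of $q$ with $\delta_1\delta_2\ge2q^3$, and put
\[
  H=H\Bigl(\delta_1,\frac{\delta_1}qP\Bigr)\boxtimes
    H\Bigl(\delta_2,\frac{\delta_2}qQ\Bigr).
\]
This is an ample bundle on $A$ with $H^2=2\delta_1\delta_2$. Its
height function
\begin{equation}
  \label{eq:hH}
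  h_H(w_1,w_2)=\frac{\delta_1\hhat(qw_1-P)+\delta_2\hhat(qw_2-Q)}{q^2}
\end{equation}
is nonnegative and vanishes on $Y$.

\begin{proposition}
\label{prop:aux}
There is an integer $m=m(E/K)\ge1$ and a nonzero section $f$ of $H$
that vanishes at every point of $Y$ and satisfies
\[
  \log\|f\|_{v_0}\le m,\qquad \|f\|_v\le1\quad\text{for $v\ne v_0$.}
\]
\end{proposition}
\begin{proof}
Let $\Wcal_1$ and $\Wcal_2$ be the bundles given by
Lemma~\ref{lem:degree} for the two factors. Global sections of
$\Wcal_1\otimes\Wcal_2\otimes\Ocal_C(mv_0)$ satisfy the stated bounds.
By Riemann--Roch they form a $k$-vector space of dimension at least
$(m-c_4)\delta_1\delta_2$.

Let $y\in Y$. Since $h_H(y)=0$, the values $f(y)$ are global sections
of a line bundle of degree at most $m[K(y):K]$ on the smooth
projective curve with function field $K(y)$. So the condition $f(y)=0$
amounts to at most $(m+1)[K(y):K]$ linear conditions over $k$. By
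Lemma~\ref{lem:division}(a) there are at most $(m+1)q^3$ conditions in
all, and it suffices to take $m>2c_4+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Components of the Auxiliary Curve through the Origin}
\label{sec:zero}

We keep the notation of Section~\ref{sec:aux}. Write $\Hbar^2\cdot\G$
for the height of a curve $\G\subset A$ with respect to the metrized
bundle $H$. We use standard properties of heights of cycles, for which
see~\cite{Gub}. Over a finite extension of $K$, and up to constants
with sum zero, $\Hbar$ is a translate of a symmetric ample bundle with
its canonical metrics. So its metrics are semipositive, every curve
has nonnegative height, and $\Hbar^3=0$. The induction formula for
heights gives $\Hbar^2\cdot\dv(f)\le\Hbar^3+\size(f)H^2$. Hence every
component $\G$ of $\dv(f)$ satisfies
\begin{equation}
  \label{eq:component}
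  H\cdot\G\le H^2,\qquad \Hbar^2\cdot\G\le mH^2.
\end{equation}
Next let $\Psi:A'\to A$ be an isogeny that maps an integral curve
$\G_1$ onto $\G$ with degree $d$, and let $s$ be a nonzero regular
section of $\Psi^*H$ on $\G_1$. The induction and projection formulas
give
\begin{equation}
  \label{eq:bezout}
  \sum_{z\in\G_1}\ord_z(s)\,[K(z):K]\,h_H(\Psi z)
  \le d\bigl(\Hbar^2\cdot\G+\size(s)\,H\cdot\G\bigr).
\end{equation}

We will take for $s$ a derivative of $f$. Fix nonzero invariant vector
fields on $E$ and on $E^{(p)}$, and let $\partial_1,\partial_2$ be the
resulting derivations along the two factors of $A$, or of $A'$. Fix
also $T\in K\smallsetminus K^p$. Since $A'$ is defined over $K^p$, the
derivation $d/dT$ extends to a derivation $\partial_0$ on $A'$ that
kills the Weierstrass coordinates. Then
$\partial_0,\partial_1,\partial_2$ form a basis for the
$k$-derivations of $\Ocal_{A'}$, and $\partial_0$ preserves the ideal
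of $O$.

Let $W$ be an integral curve or the origin, in $A$ or in $A'$, and let
$I$ be its ideal sheaf. A derivation $\partial$ induces a linear map
$I/I^2\to\Ocal_W$, and so a linear map on
$I^a/I^{a+1}=\operatorname{Sym}^a(I/I^2)$. If a section $g$ of a line
bundle $L$ vanishes to order exactly $a$ along $W$, we obtain in this
way a regular section $g_\partial$ of $L|_W$, which we call its
\emph{leading term} in the direction $\partial$.

\begin{lemma}
\label{lem:derivative}
There are constants $\kappa_v\ge0$, almost all zero and depending only
on $E/K$, with the following property. Let $L$ be $H$ or its pullback
by an isogeny $A'\to A$, and let $\partial$ be $\partial_0$ or a
$k$-linear combination of $\partial_1$ and $\partial_2$. Then with
$g$, $W$ and $a$ as above,
\[
  \log\|g_\partial\|_v\le\log\|g\|_v+a\kappa_v\qquad\text{for all $v$.}
\]
\end{lemma}
\begin{proof}
Suppose that $h\mapsto h+\epsilon\,\partial h+\cdots$ is a ring
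homomorphism from functions to power series in $\epsilon$. In a
trivialization of $L$, the leading term $g_\partial$ is the
restriction to $W$ of the coefficient of $\epsilon^a$ in the image of
$g$. At each place we construct such a homomorphism, after multiplying
$\partial$ by an element of $K_v^*$ that is independent of $L$ and is
a unit for almost all $v$. This scaling accounts for $\kappa_v$.

At a good place we scale $\partial$ to be a regular derivation on the
abelian scheme over the local ring of $v$. For $\partial_0$ this means
replacing $d/dT$ by $d/dt$. The scheme is formally smooth over $k$, so
the required homomorphism exists on each affine open set. It follows
that integral sections have integral leading terms, which is the
desired estimate.

At a bad place we scale $\partial$ to be either
$\sum\alpha_iu_i\,\partial/\partial u_i$ with $\alpha_i\in k$, or
$t\,d/dt$ acting on the coefficients of Laurent series. For the latter
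we use that the Tate uniformization of $E^{(p)}$ is defined over
$K_v^p$. The required homomorphism is the substitution
$u_i\mapsto u_i(1+\alpha_i\epsilon)$, respectively
$t\mapsto t(1+\epsilon)$. In both cases the coefficient of
$\epsilon^a$ in the image of $\sum a_\mu u^\mu$ has the form
$\sum a'_\mu u^\mu$ with $|a'_\mu|_v\le|a_\mu|_v$. Now
apply~\eqref{eq:tate}.
\end{proof}

The following proposition is the heart of the proof. Components are
taken over $K$, with their reduced structure.

\begin{proposition}
\label{prop:zero}
Let $\G$ be a component of $\dv(f)$ that contains $O$ and is not an
elliptic subgroup of $A$. There is an integer $b\ge0$ with the
following properties.
\begin{enumerate}
\item[\upshape(a)] $h_H(O)\le c_5\,p^bH^2$.
\item[\upshape(b)] If $b\ge1$, then $\G$ is smooth at $O$, and every
  closed point $y$ at which $\G$ is regular lies in $p^bA(K(y)^\perf)$.
\end{enumerate}
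\end{proposition}
\begin{proof}
We say that an integral curve $X\subset A$ through $O$ \emph{descends}
if it is smooth at $O$ and the component $X_1$ of $V^{-1}(X)$ through
$O$ has an ideal sheaf stable under $\partial_0$. In that case $X$ and
$X_1$ are geometrically integral, since each has a smooth rational
point.

\subsection*{Step I: One descent}
Suppose that $X$ descends. We claim that there are an integral curve
$X'\subset A$ through $O$ and an isogeny $\phi\in M_2(\ZZ)$ with
\[
  \phi(X')=X,\qquad X'^2=X^2/p^2,
\]
such that either $\phi:X'\to X$ is birational, or $\phi=[p]$ and
$\phi:X'\to X$ is purely inseparable of degree $p$.

An ideal stable under $d/dT$ is defined over $K^p$. So
$X_1=X_0^{(p)}$ for a geometrically integral curve $X_0\subset A$ that
passes through $O$ and is smooth there. The map $F:X_0\to X_1$ is
purely inseparable of degree $p$. Let $\Sigma$ be the stabilizer of
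$X_1$ in $(\ker V)(\Kbar)\cong(\ZZ/p\ZZ)^2$. Then $V:X_1\to X$ has
degree $\#\Sigma$, and $V^*X$ is geometrically a sum of $p^2/\#\Sigma$
translates of $X_1$. Taking self-intersections gives
\begin{equation}
  \label{eq:selfint}
  X_0^2=X_1^2=\frac{(\#\Sigma)^2}{p^2}X^2.
\end{equation}
If $\Sigma$ is trivial, we take $X'=X_0$ and $\phi=[p]$.

The stabilizer of $X_0$ is a $K$-subgroup scheme of $A$, and it
contains the geometric points of $F^{-1}(\Sigma)$. If
$\#\Sigma=p^2$, then by the remark following~\eqref{eq:notors} it
contains $E[p]\times E[p]$. So $X_0$ contains this group scheme, whose
tangent space has dimension two. This contradicts the smoothness of
$X_0$ at $O$.

If $\#\Sigma=p$, then after a change of coordinates in $\GL_2(\ZZ)$,
the same remark shows that $X_0$ is stable under $E[p]\times\{O\}$.
Let
\[
  \psi(w_1,w_2)=(pw_1,w_2),\qquad\phi(w_1,w_2)=(w_1,pw_2).
\]
Then $X_0=\psi^{-1}(X')$ as schemes for an integral curve $X'$, and
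$X'^2=X^2/p^2$ by~\eqref{eq:selfint}. The maps $\psi:X_0\to X'$ and
$\phi\circ\psi=V\circ F:X_0\to X$ both have degree $p^2$, so
$\phi:X'\to X$ is birational. This proves the claim.

\subsection*{Step II: The descent stops}
Starting from $\G$, we apply Step~I as long as possible. If $\G$
descends, then it is geometrically integral and is not a subgroup, so
$\G^2>0$. Since each step divides the self-intersection by $p^2$, the
process terminates. We obtain an integral curve $X\ni O$ that does not
descend, an integer $b\ge0$, and an isogeny $\Phi\in p^bM_2(\ZZ)$ such
that $\Phi:X\to\G$ induces a purely inseparable extension of function
fields of degree $p^b$. Here $b$ is the number of steps with
$\phi=[p]$.

If $b\ge1$, then $\G$ descends, so it is smooth at $O$. If $\G$ is
regular at $y$, then $\Ocal_{\G,y}$ is integrally closed, so the point
of $X$ above $y$ is purely inseparable over $K(y)$. This proves (b).

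\subsection*{Step III: The height bound}
Let $\Psi=\Phi\circ V$, and let $X_1$ be a component of $V^{-1}(X)$
through $O$. The map $\Psi:X_1\to\G$ has degree $d\le p^{b+2}$. Let
$\xi$ be a local equation at $O$ of the curve $V^{-1}(X)$, which is
reduced because $V$ is \'etale. There is a derivation
$\partial\in\{\partial_0,\partial_1,\partial_2\}$ with
\begin{equation}
  \label{eq:partial}
  (\partial\xi)(O)=0,\qquad\partial\xi|_{X_1}\ne0.
\end{equation}
Indeed, if $X$ is smooth at $O$, then $\partial_0$ has these
properties, since $X$ does not descend. If $X$ is singular at $O$,
then all three derivatives of $\xi$ vanish at $O$. They cannot all
vanish on $X_1$, since $\xi$ is a uniformizer at the generic point of
$X_1$ and $k$ is perfect.

Let $a\ge1$ be the multiplicity of $X$ in $\dv(\Phi^*f)$. Near $O$ we
have $\Psi^*f=\xi^af_1$, where $f_1$ is regular and does not vanish
identically on $X_1$. The leading term $s=(\Psi^*f)_\partial$ along
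$X_1$ is given near $O$ by $(\partial\xi)^af_1$.
By~\eqref{eq:partial}, it is nonzero and $\ord_O(s)\ge a$.
Lemma~\ref{lem:derivative} gives $\size(s)\le m+a\kappa$, where
$\kappa=\sum\kappa_v$. Since $h_H\ge0$, the
inequalities~\eqref{eq:component} and~\eqref{eq:bezout} yield
\[
  a\,h_H(O)\le p^{b+2}(2m+a\kappa)H^2.
\]
Dividing by $a$ proves (a), with $c_5=p^2(2m+\kappa)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Common Divisors on Curves with Nonconstant $j$-Invariant}
\label{sec:proof}

We first count common zeros without multiplicity. Let $Z(P,Q)$ be the
support of $\GCD(P,Q)$.

\begin{proposition}
\label{prop:support}
For all independent $P,Q\in E(K)$,
\[
  \#Z(P,Q)\ll\Reg(P,Q)^{3/7}.
\]
\end{proposition}
\begin{proof}
Both sides depend only on the lattice $\ZZ P+\ZZ Q$. So we may assume
that $P,Q$ is a reduced basis. Then $h_1=\hhat(P)$ and $h_2=\hhat(Q)$
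satisfy
\[
  1\ll h_1\le h_2,\qquad h_1h_2\le\tfrac43\Reg(P,Q).
\]
Put $\rho=(h_1h_2)^{1/7}$. We must show that $\#Z(P,Q)\ll\rho^3$.

\subsection*{Step I: Choice of parameters}
Fix $\epsilon=\epsilon(E/K)>0$ so small that
$\frac3{16}\epsilon^{-7/2}>c_5p^{b_0}$. If
$h_1\le(p/\epsilon)^{1/2}\rho^3$, then the trivial bound
$\#Z(P,Q)\le\deg D_P\le h_1+O(1)$ suffices. Otherwise
\[
  1\le h_2/h_1=\rho^7/h_1^2<\epsilon\rho/p.
\]
Let $q$ be the power of $p$ with $\epsilon\rho/p<q\le\epsilon\rho$,
and set
\[
  \delta_1=q\Bigl\lceil2\sqrt{qh_2/h_1}\Bigr\rceil,\qquad
  \delta_2=q\Bigl\lceil\sqrt{qh_1/h_2}\Bigr\rceil.
\]
The numbers being rounded are at least $1$, so
$2q^3\le\delta_1\delta_2\le8q^3$. Let $Y$, $H$ and $f$ be as in
Section~\ref{sec:aux}. Formula~\eqref{eq:hH} gives
\[
  3\rho^{7/2}q^{-1/2}\le h_H(O)\le6\rho^{7/2}q^{-1/2}.
\]
Since $H^2\le16q^3$, our choice of $\epsilon$ ensures that
\begin{equation}
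  \label{eq:window}
  c_5p^{b_0}H^2<h_H(O)\ll\rho^3.
\end{equation}

\subsection*{Step II: Multiplicities at the division points}
We write $\mult_y\G$ for the order of a local equation of $\G$ in the
regular local ring $\Ocal_{A,y}$. We claim that for each $y\in Y$ not
in $A(K^\perf)$, some component $\G$ of $\dv(f)$ satisfies
\begin{equation}
  \label{eq:excess}
  \mult_y\G>\mult_O\G.
\end{equation}
Let $\G$ be any component through $y$, and suppose
that~\eqref{eq:excess} fails. Then $O\in\G$. If $\G$ were a subgroup,
it would contain $qy=(P,Q)$. This is impossible, since $P$ and $Q$ are
independent and $\End_{\Kbar}(E)=\ZZ$. So Proposition~\ref{prop:zero}
applies, and~\eqref{eq:window} forces $b>b_0$. Hence $\mult_O\G=1$, so
also $\mult_y\G=1$, which means that $\G$ is regular at $y$. Therefore
$y\in p^bA(K(y)^\perf)$, contradicting Lemma~\ref{lem:division}(c).

\subsection*{Step III: Counting}
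Let $S$ be a finite set of places, depending only on $E/K$, outside of
which $E$ has good reduction, $\kappa_v=0$, and
$\partial_1,\partial_2$ are integral. Let
$v\in Z(P,Q)\smallsetminus S$, and let $O_v$ be the origin of the
special fiber of the abelian scheme extending $A$ at $v$. The inverse
image of the section $(P,Q)$ under $[q]$ is finite and flat over the
local ring of $v$, and it contains $O_v$. So $O_v$ lies in the closure
of some $y\in Y$. Let $Z_1$ be the set of those $v$ for which $y$ can
be taken outside $A(K^\perf)$, and let $Z_2$ be the set of the
remaining $v$.

Let $\nu$ be the order of $f$ at $O$. The curve $\{O\}\times E$ occurs
in $\dv(f)$ at most $\delta_1$ times and meets the rest of $\dv(f)$ in
$\delta_2$ points, so $\nu\le\delta_1+\delta_2\ll\rho^3$. Since $k$ is
infinite, there is a $k$-linear combination $\partial$ of $\partial_1$
and $\partial_2$ for which the leading term $f_\partial\in H|_O$ is
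nonzero.

Let $v\in Z_1$, and write $\dv(f)=\sum a_\G\G$. The section $f$ is
integral at $v$, and on a regular scheme the order of a function does
not decrease under specialization. Since both $O$ and $y$ specialize
to $O_v$, the order of $f$ at $O_v$ is at least
\[
  \sum_\G a_\G\max\{\mult_O\G,\mult_y\G\}
  >\sum_\G a_\G\mult_O\G=\nu,
\]
where we have used~\eqref{eq:excess}. So in the Taylor expansion of
$f$ along the zero section, all coefficients of degree $\nu$ vanish at
$v$. Thus $\log\|f_\partial\|_v\le-1$. Using
Lemma~\ref{lem:derivative} at the other places, we find that
\[
  h_H(O)=-\sum_v\log\|f_\partial\|_v\ge\#Z_1-m-\nu\kappa.
\]
Together with~\eqref{eq:window}, this gives $\#Z_1\ll\rho^3$.

Finally, let $y=(y_1,y_2)$ be one of the at most $p^{2b_0}$ points of
$Y\cap A(K^\perf)$. Write $q=p^r$ and put $z=F^r(y_1)$. Then
$V^r(z)=P$, so $z$ is both separable and purely inseparable over $K$.
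Thus $z$ is a nonzero point of $E^{(q)}(K)$, of canonical height
$h_1/q$. The local heights on $E^{(q)}$ are at least $-qN_v/24$, so
$z$ reduces to $O$ at no more than $h_1/q+O(q)$ good places. Since
$h_1\le\rho^{7/2}$, we get $\#Z_2\ll\rho^{5/2}$. This completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mu_v(P,Q)=\ord_v\GCD(P,Q)$. If $\mu_v(P,Q)>c_1$, then
Lemma~\ref{lem:mult} shows that $P/p$ and $Q/p$ exist in $E(K)$, that
$v\in Z(P/p,Q/p)$, and that
\[
  \mu_v(P,Q)+e_v\le p\bigl(\mu_v(P/p,Q/p)+e_v\bigr).
\]
Repeating this, we find for each $v\in Z(P,Q)$ an integer $i\ge0$ with
\[
  v\in Z(P/p^i,Q/p^i),\qquad\mu_v(P,Q)\le p^i(c_1+e_v).
\]
We sum over those $i$ for which $P,Q\in p^iE(K)$ and apply
Proposition~\ref{prop:support}. This gives
\begin{align*}
  \deg\GCD(P,Q)&\ll\sum_ip^i\,\#Z(P/p^i,Q/p^i)\\
  &\ll\sum_{i\ge0}p^i\bigl(p^{-4i}\Reg(P,Q)\bigr)^{3/7}
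  \ll\Reg(P,Q)^{3/7}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) follows from $\Reg(n_1P,n_2Q)=(n_1n_2)^2\Reg(P,Q)$. For (b),
let $n$ be the order of the group in question. The kernel of reduction
has index $n$ in $\ZZ P+\ZZ Q$, so a basis $P',Q'$ of it has regulator
$n^2\Reg(P,Q)$. The $N$ geometric points above the given place all lie
in $Z(P',Q')$. Hence $N\le c\,n^{6/7}\Reg(P,Q)^{3/7}$.
\end{proof}

\begin{remark}
The hypothesis $j(E)\notin k$ cannot be dropped. Let $E/\FF_{p^2}$ be
supersingular with Frobenius $[-p]$, and let $P,Q:C\to E$ be
independent maps defined over $\FF_{p^2}$. For even $N$, the integer
$n=p^N-1$ kills $E(\FF_{p^{2N}})$. Hence
$\deg\GCD(nP,nQ)\ge\#C(\FF_{p^{2N}})$, which is asymptotic to $n^2$.
\end{remark}

\begin{remark}
The exponent in Theorem~\ref{thm:main} cannot be lowered below $1/4$.
Indeed, $\deg\GCD(p^iP,p^iQ)\ge p^i\deg\GCD(P,Q)$, as observed
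in~\cite[Remark~7]{Sil}, while the regulator is multiplied by
$p^{4i}$. When $k=\bar\FF_p$, we can always arrange that
$\GCD(P,Q)\ne0$ by passing to multiples. We do not know where in the
interval $[1/4,3/7]$ the best exponent lies.
\end{remark}

\end{document}
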